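# The Weisfeiler–Leman dimension of circle graphs is two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 2-dimensional Weisfeiler–Leman algorithm identifies every circle graph. This is optimal and answers a question of Kalisz, Klavík and Zeman. For the subclass of permutation graphs it lowers the best known bound from 18 to 2. We also prove that fixed-point logic with counting captures polynomial time on circle graphs.

## 1. Introduction

A *circle graph* is the intersection graph of chords of a circle. The algorithm k-WL *identifies* G if it distinguishes G from every non-isomorphic graph. The *WL dimension* of a class is the least k such that k-WL identifies all its members.

Kalisz, Klavík and Zeman gave an almost linear-time isomorphism test for circle graphs and asked for the WL dimension of this class [12, Problem 6.2]. To my knowledge, no constant bound was known. Circle graphs include all cliques and have unbounded rank-width, so the general theorems of Grohe [7] and of Grohe and Neuen [8] do not apply. For subclasses, the following was known.

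- Fixed-point logic with counting (FP+C) captures polynomial time on permutation graphs (Grußien [9]).
- Permutation graphs have WL dimension at most 18 (Guo, Gavrilyuk and Ponomarenko [10]). Even for bipartite permutation graphs, the dimension was only known to be 2 or 3; see [10].
- Distance-hereditary graphs [6] and outerplanar graphs [13] have WL dimension 2.

**Theorem 1.** *2-WL identifies every vertex-coloured circle graph. Circle graphs and permutation graphs have WL dimension exactly 2.*

**Theorem 2.** *Circle graphs admit FP+C-definable canonization. Hence FP+C captures polynomial time on circle graphs.*

The lower bound in Theorem 1 holds because 1-WL does not distinguish the permutation graph 2K₃ from C₆.

**Method.** Laubner [14] canonizes interval graphs by fixing an end, propagating order information through a definable forcing relation, and showing that whatever remains unresolved is a module. We follow this scheme with splits in place of modules.

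Section 3 uses a forcing relation to detect splits with three variables. Section 4 shows that positions in a chord diagram propagate from a small starting configuration unless a split stops them. Sections 5 and 6 show that 2-WL always has access to such a configuration.

Several ingredients have antecedents. Forcing digraphs for splits go back to Cunningham [3]. Growing a prime subdiagram is in the spirit of Gabor, Supowit and Hsu [4]. Our "tips" are special moplexes in the sense of Berry and Bordat [2]. Colour words along a cycle are also used in the recent proof that planar graphs have WL dimension two [5].

## 2. Preliminaries

Graphs are finite, simple and vertex-coloured. We write N(·) and N[·] for open and closed neighbourhoods of vertices and sets. A *non-neighbour* of v is a vertex outside N[v].

**Splits.** The cut-rank ρ(A) is the rank over GF(2) of the adjacency matrix between A and V∖A. It is symmetric and submodular, so

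ρ(A∩B) + ρ(A∪B) ≤ ρ(A) + ρ(B) and ρ(A∖B) + ρ(B∖A) ≤ ρ(A) + ρ(B). (1)

The *frontier* of A consists of its vertices with a neighbour outside A. Thus ρ(A) ≤ 1 means that all frontier vertices have the same neighbours outside A. Such an A is a *split set* if |A|, |V∖A| ≥ 2.

A graph is *prime* if it is connected, has at least five vertices, and has no split set. Prime graphs have no twins and no pendant vertices. Every connected graph on two, three or four vertices has twins or a pendant vertex.

**2-WL.** Let G and H be graphs that 2-WL does not distinguish, and let c be their common stable colouring of pairs. The colour c(x,y) determines c(x,x), c(y,x), and the number of v with any prescribed colours c(x,v) and c(v,y).

A relation is *definable* if it is a union of colour classes. Definable relations are closed under formulas of the three-variable counting logic C³. Corresponding relations of G and H satisfy the same C³ sentences [11].

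A *fibre* is a class of vertices with the same colour c(x,x). Let π_u be the partition of the vertices by c(u,·). Unions of its classes are *u-definable*. A partition is *equitable* if the number of neighbours of a vertex in each class depends only on the class of that vertex. It is *discrete* if all classes are singletons.

We use three standard facts.

**(W1)** The partition π_u is equitable. It is also equitable, for in- and out-degrees, in any digraph whose arcs y→v are determined by the colours in the triangle u,y,v. If {v} is u-definable, then π_u refines π_v. If some π_u is discrete, then G ≅ H.

**(W2)** In a definable graph, delete N[u] and let D be the component containing v. Its spectral radius λ(D) is determined by c(u,v), since it is the growth rate of the number of walks from v avoiding N[u]. Moreover, λ strictly increases under proper inclusion of connected graphs.

**(W3)** The classes of a definable partial equivalence relation may be *adjoined* as new elements. The extended structures remain equivalent, the colouring of old pairs is not refined, and c(x,y) determines c(x,[y]). Indeed, a variable ranging over classes can be simulated by one ranging over their members, counting classes of each size separately.

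## 3. Reduction to prime graphs

This section applies to arbitrary graphs.

**Lemma 3.** *Let G be connected, with a split set but with no twins or pendant vertices. Its split sets of minimum size are pairwise disjoint, and lying in the same one is a definable relation.*

*Proof.* Let n = |V| and let s be the minimum size, so 3 ≤ s ≤ n/2. Every nonempty proper subset of V has positive cut-rank. If distinct minimum split sets A and B meet, then (1) gives ρ(A∖B) = 1, so |A∖B| = 1. Then A∪B ≠ V, and (1) makes A∩B a split set of size s−1. This is impossible.

Call y *level with* x if d(x,v) = d(y,v) for at least n/2 vertices v. This relation is definable. Define a digraph D_x on V∖{x} by putting y→v, for y ≠ v, if

- y is level with x, and v is adjacent to exactly one of x and y; or
- y is not level with x, and v is adjacent to y.

Call U *closed* if no arc leaves it. Then ρ(U∪{x}) ≤ 1.

Let x be in the frontier of a minimum split set A, and put U = A∖{x}. For y ∈ U and v ∉ A, we have d(y,v) = d(x,v) if y is in the frontier, and d(y,v) > d(x,v) otherwise. The distances also differ for v = x. So y is level with x exactly when y is in the frontier, and U is closed. By minimality, U has no nonempty proper closed subset. Hence U is strongly connected.

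We claim that U is x-definable. Suppose there are arcs from a class K of π_x to a class K′. By (W1) and double counting,

|K∩U|/|K| ≤ |K′∩U|/|K′|,

with equality only if no arc goes from K∖U to K′∩U. By strong connectivity, these fractions agree on all classes meeting U. Let Û be the union of those classes. It follows that Û and U′ = Û∖U are both closed. If U′ were nonempty, (1) applied to U∪{x} and U′∪{x} would give ρ(U) = 1, contradicting minimality. This proves the claim.

For any x′ in the fibre of x, the same colours define a closed set of D_{x′} of size s−1. Together with x′ it forms a minimum split set.

Let S be the union of the colour classes of all pairs (x,y) such that x is in the frontier of a minimum split set containing y. We have shown that each pair of S lies within a minimum split set. The required relation is therefore ∃x (S(x,y) ∧ S(x,y′)). ∎

**Proposition 4.** *Let 𝒞 be a class closed under induced subgraphs and recolouring. If 2-WL identifies the prime members of 𝒞, it identifies all members.*

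*Proof.* Use induction on the order of G ∈ 𝒞, and let H be equivalent to G. We may assume that G is not complete, edgeless or prime.

There is a definable partition of V into at least two parts of cut-rank at most 1, not all singletons. To obtain it, use the first available option among components, twin classes, pendant vertices paired with their neighbours, and the sets of Lemma 3. All other vertices become singletons. The corresponding partition of H has the same properties, as they are expressible in C³.

Between two parts, either there are no edges or the edges are exactly the pairs of frontier vertices. So the quotient of G is isomorphic to a smaller induced subgraph.

Colour each part by the C³ type of the graph it induces, with its frontier marked. This type is determined by the fibre of any member. By (W3), the coloured quotients of G and H are equivalent, hence isomorphic by induction. Also by induction, corresponding parts are isomorphic by maps preserving frontiers. These maps combine to an isomorphism G → H. ∎

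## 4. Propagating positions

In this section G is a prime circle graph with a fixed chord diagram, and π is an equitable partition. "Class" means class of π. We repeatedly use two observations about distinct classes X and Y.

**(Nest)** If the sets N(x)∩Y, for x ∈ X, are nested, then X is complete or anticomplete to Y. Indeed, these sets have equal size, so they coincide, and all vertices of Y have equally many neighbours in X.

**(Sep)** Let I, J, J′ be disjoint arcs. If the chords of X join I to J and those of Y join I to J′, then within I all ends of one class precede all ends of the other. This follows from (Nest).

A *frame* is a set F of classes with pairwise disjoint arcs, two for each class, such that every chord of the class has one end in each. We take these arcs minimal and call them *blocks*. The arcs between blocks are *gaps*. All *transversals*, that is, choices of one chord per class, give the same diagram. Its graph is the *quotient* Q. The frame is *prime* if Q is.

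**Lemma 5.** *Let g, g′, g″ be distinct gaps of a frame F, and let X₁,…,X_k (k ≥ 2) be distinct classes outside F. Suppose that:*

- *the chords of X₁ join g to g′, those of X_k join g to g″, and the others have both ends in g;*
- *if k ≥ 3, consecutive classes are joined by an edge;*
- *X_i is anticomplete to X_j for j ≥ i+2, except possibly for (i,j) = (1,k).*

*Then F ∪ {X₁,…,X_k} is a frame.*

*Proof.* By (Sep), we can orient g so that the ends of X₁ lie to the left of those of X_k. This settles k = 2.

For k ≥ 3, represent each chord by an interval of g. For X₁ the interval extends to the left end of g, and for X_k it extends to the right end. By equitability, every chord lies on a path x₁,…,x_k with x_i ∈ X_i.

Let y ∈ X_i and y′ ∈ X_j with j ≥ i+2. We claim that their intervals are disjoint. This is known for (i,j) = (1,k). In the other cases the chords do not cross, so intersecting intervals are nested. By symmetry, suppose y′ lies inside y. Follow a path from y′ to X_k. It stays inside y up to X_{k−1}, so a chord of X_k has an end inside y. For i = 1 this contradicts the orientation of g. For i > 1 it gives a forbidden edge.

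The intervals of a path from X₁ to y cover g from its left end up to y. So y′ lies to the right of y.

For 1 < i < k, choose a point s_i separating the intervals of X_{i−1} from those of X_{i+1}. Let s₁ and s_k be the ends of g. Every interval of X_i contains s_i. Among the ends of our classes, those between s_i and s_{i+1} are exactly the right ends of X_i and the left ends of X_{i+1}. By (Sep), these form two disjoint blocks. ∎

Consider a diagram of a prime graph Q. For gaps p and q, let cut(p,q) be the set of chords separating them. It is nonempty when p ≠ q.

**(F1)** Each chord borders four distinct gaps, and two chords border at most one common gap. Otherwise Q has an isolated vertex, a pendant vertex or twins.

**(F2)** If two different pairs of gaps have the same nonempty cut, they partition the four gaps of one chord. Indeed, the symmetric difference of the two corresponding arcs contains both ends or neither end of each chord. By connectivity, the four gaps are distinct. The chords in the symmetric difference then form a set of cut-rank at most 1, so this set or its complement is a single chord.

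The pairs of gaps bordering a chord B have cuts {B}, N(B) and N[B]. Call these the *B-cuts*. By (F1) and (F2), a B-cut arises only from gaps of B, and it is not a B′-cut for any B′ ≠ B.

**Lemma 6.** *If π has a prime frame, then π is discrete.*

*Proof.* Take a prime frame F with as many classes as possible. Let Q be its quotient and S the union of its classes. We use the following fact: if a graph containing Q as an induced subgraph has a split set, then it has one containing at most one vertex of Q.

Let X be a class outside F. Each transversal gives y ∈ X a neighbourhood in Q, which we call a *trace*. The set of traces depends only on X. Call X *partial on* B ∈ F if it is neither complete nor anticomplete to B. A chord with exactly one end in the blocks of B is partial on B, and a chord with no end there is not.

*Step 1: if X is partial on B, every trace t of X is empty or a B-cut.*

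Suppose that t is neither. For each y ∈ X, choose a transversal giving trace t. One end of y lies in a block of B, hence in a gap p of Q bordering B. The other lies in a gap q not bordering B. By (F1) and (F2), the pair (p,q) is the same for all y. The sets N(y)∩B are then nested, contradicting (Nest).

Since B has at least two neighbours in Q, it follows that X is partial on at most one class.

*Step 2: the remaining vertices.*

Suppose X is partial on no class and its unique trace is neither empty nor a B-cut for any B. Then no chord of X has an end in a block, and by (F2) all its chords join the same two gaps. So F ∪ {X} is a frame. Its quotient has no split set {B,X}, so it is prime. This contradicts maximality.

Call a vertex outside S *null* if it has no neighbour in S. Every other vertex outside S *belongs to* a unique B ∈ F, meaning that it has a B-cut as a trace and is partial on no other class. Let V_B consist of B and the vertices belonging to B. Call a member of V_B *active* if it is adjacent to the classes in N_Q(B).

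A *zone* of B is a block of B together with its two adjacent gaps. By (F1), members of V_B have their ends in the zones of B. Active members have one end in each zone, and the others have both ends in one zone. Since G[S] is connected, a connected set of null chords lies between two consecutive ends of S.

*Step 3: links.*

For B ≠ B′, we *expect* x ∈ V_B and x′ ∈ V_{B′} to be adjacent exactly when both are active and BB′ is an edge of Q. A *link* is a sequence x₁,…,x_k with x₁ ∈ V_B and x_k ∈ V_{B′} such that

- k = 2 and the adjacency is not as expected, or
- k ≥ 3 and the sequence is a path with null interior.

Suppose there is no link. Add to each V_B the components of null vertices attached to it. The resulting sets partition V and have cut-rank at most 1. As G is prime, they are singletons, so π is discrete.

Otherwise take a shortest link, and let X_i be the class of x_i. Neither x₁ nor x_k is in S. The zones of B and B′ overlap in at most one gap g. By Step 2, this gap must exist, both x₁ and x_k have an end in it, and the interior of the link lies in it.

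By equitability, every vertex of X_i lies on a link with the same sequence of classes. So all chords of X₁ have exactly one end in g, and their other ends lie in a common zone of B. By (Nest), X₁ is not partial on B. By (F2), its chords join g to a single gap g′ of B. Likewise, the chords of X_k join g to a gap g″ of B′, and g′ ≠ g″ by (F1).

Minimality of k gives the remaining hypotheses of Lemma 5. We obtain a larger frame, with quotient Q + {x₁,…,x_k}.

*Step 4: the larger frame is prime.*

Suppose its quotient has a split set A with at most one vertex of Q.

First assume that A contains no vertex of Q. As x₁ and x_k have different nonempty traces, we may assume x_k ∉ A. Let x_i and x_j be the first and last members of A, so i < j < k. Both are in the frontier. But x_i has an outside neighbour, either x_{i−1} or a vertex of Q, that is not adjacent to x_j. This is impossible.

Now assume that A contains a vertex D of Q. Then x₁ ∈ A forces D = B, and x_k ∈ A forces D = B′. An interior link vertex in A cannot be in the frontier, so it would force the whole link into A. By symmetry, we are left with A = {B,x₁}. If k ≥ 3, then x₂ is adjacent to x₁ but not to B, a contradiction. If k = 2, then ρ(A) ≤ 1 forces the expected adjacency between x₁ and x₂, again a contradiction.

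So the larger frame is prime, contrary to maximality. ∎

### Tips

A vertex z is a *tip* if G−N[z] is connected and every neighbour of z has a neighbour in it. The non-neighbours of a tip lie on one side of its chord. Let L_z be the arc on that side and I_z the other arc.

No other chord has both ends in I_z. Each neighbour of z has one end in I_z and a *far end* in L_z. Non-adjacent tips z and z′ have disjoint arcs I_z and I_{z′}.

**Lemma 7.** *Let z be a tip such that {z} is a class. Let A, A′ ⊆ N(z) be nonempty unions of classes whose far ends lie in disjoint subarcs of L_z. If some t ∉ N[z] has a neighbour in A but none in A′, then π is discrete.*

*Proof.* We may assume that A and A′ are classes. By (Sep), they form a frame with {z}. Along L_z we see a gap g₀, a block of A, a gap g₁, a block of A′, and a gap g₂.

In G−N[z], take a shortest path x₁,…,x_k from a vertex with the property of t to a vertex with a neighbour in A′. Then k ≥ 2, and the interior vertices have no neighbours in A∪A′. Let X_i be the class of x_i. Every member of X_i lies on such a path.

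If X_k has neighbours in A, then by (Nest) it is complete to both A and A′, and its chords join g₀ to g₂. In this case put g = g₀. Otherwise put g = g₁.

In both cases, every chord of X₁ and X_k has an end in g, and the interior classes lie in g. By (Nest), X₁ joins g₀ to g₁, and X_k joins g to g₂. Lemma 5 gives a frame containing all these classes.

Its quotient has the induced path x₁,…,x_k,A′,z of length at least 3, whose ends have the common neighbour A. So the quotient is not distance-hereditary. By Bandelt and Mulder [1], such a graph contains an induced house, gem, domino, or cycle of length at least 5. Each of these is prime, so Lemma 6 applies. ∎

**Corollary 8.** *For every tip z there is t ∉ N[z] such that N(t)∩N(z) is a nonempty proper initial or final segment of N(z), ordered by far ends. If {z} and {t} are classes, then π is discrete.*

*Proof.* Let C = V∖N[z], and let C₀ consist of the vertices of C complete to N(z). Some vertex of C∖C₀ has a neighbour in N(z), as otherwise C is a split set or consists of a twin of z. Let D be its component in G[C∖C₀].

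If C₀ is empty, then D = C. Otherwise some chord of D crosses a chord of C₀. In either case the intervals of D on L_z cover the first or the last far end. Choose t ∈ D covering that end. Apply Lemma 7 to N(z)∩N(t) and N(z)∖N(t). ∎

**Corollary 9.** *Let z and z′ be non-adjacent tips with a common neighbour, and let {z} and {z′} be classes. Then π is discrete if it also has a class*

(a) *{b}, where b ∈ N(z)∖N(z′); or*

(b) *{z″}, where z″ is a third tip, adjacent to neither z nor z′, having a common neighbour with z.*

*Proof.* Apply Lemma 7 with t = z′ and A = N(z)∩N(z′), whose far ends lie in I_{z′}. Take A′ = {b} or A′ = N(z)∩N(z″). ∎

## 5. Definable cycles

Corollary 8 fixes two vertices, whereas (W1) allows us to fix only one. The next lemma lets us fix two consecutive elements of a suitable cycle.

Call a subset of a cycle an *anchor* if no rotation of order at least 3 preserves it. A nonempty proper subset that is a union of at most two intervals is an anchor.

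**Lemma 10.** *Let G and H be equivalent. Let Ω be a definable cycle of length at least 5, possibly using adjoined elements. Suppose that for every vertex w of G there is a w-definable anchor in Ω.*

*Then the common refinement π_Ω of the partitions π_x, x ∈ Ω, is equitable on V(G). If it is discrete, then G ≅ H.*

*Proof.* Call the restriction of c(w,·) to a cycle the *word* of w. On any definable cycle, c(w,x) determines the multiset of colours from w to the two neighbours of x. Hence:

**(P)** Two consecutive letters determine the whole word.

It follows that the positions carrying a given letter form an orbit of the symmetry group Γ_w of the word. By hypothesis, Γ_w contains no rotation other than the identity and possibly the half-turn h.

Fix consecutive elements a,b of Ω. Having the same word is a definable equivalence relation, so we may adjoin the classes of π_Ω. We show that, for a vertex u and a class P, the colour c(u,P) is determined by c(a,b) and the words of u and P read from (a,b).

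Let w ∈ P. Put Ω′ = Ω/h if h ∈ Γ_w, adjoining the antipodal pairs, and put Ω′ = Ω otherwise. This is a definable cycle of length at least 3. The word of P on Ω′ has no nontrivial symmetry except possibly one reflection.

*Suppose this reflection exists and fixes an element x.* By (P), P is the only class with colour c(P,x) to x. So c(u,x) determines c(u,P).

*Otherwise,* choose an edge xy of Ω′ fixed by the reflection, or any edge if there is no reflection. Put s = c(P,x) and t = c(P,y). Each class in the fibre of P sees the letters s,t on exactly one edge. By (P), each directed edge is used in this way by at most one class.

Subdivide Ω′ by inserting each such class into its edge, next to an end with letter s. The resulting cycle is definable. Which directed edges are used is determined by c(a,b), since the colours of consecutive pairs propagate as in (P).

We claim that some x₀ ∈ Ω′ has neighbours y₁,y₂ in Ω′ with c(u,y₁) ≠ c(u,y₂). If Ω′ = Ω, failure would put the rotation by two steps, of order at least 3, into Γ_u. If Ω′ = Ω/h, positions with equal letters lie in one orbit of ⟨Γ_u,h⟩. This group acts on Ω′ through at most one reflection, and we can take any x₀ not fixed by such a reflection.

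Let e₁,e₂ be the neighbours of x₀ on the subdivided cycle, towards y₁,y₂ respectively. The colour c(u,x₀) determines the multiset {c(u,e₁), c(u,e₂)}. Also, c(u,e_i) and c(u,x₀) determine c(u,y_i), because either e_i = y_i or {x₀,y_i} is e_i-definable. So we can tell which colour belongs to e₁. By (P), the word of u on the subdivided cycle is determined, and it includes c(u,P).

Thus the number of neighbours of u in P is determined by the two words, and π_Ω is equitable. The argument uses only colours and their intersection numbers. Starting from a pair of colour c(a,b) in H therefore gives a partition with the same class sizes, vertex colours and neighbour counts. If π_Ω is discrete, this yields an isomorphism. ∎

Write C_m^k for the graph on ℤ_m joining elements at cyclic distance between 1 and k. We need one observation.

**(C)** If k ≥ 1 and m ≥ 2k+3, the underlying cycle of C_m^k is definable. Indeed, consecutive elements are exactly those whose closed neighbourhoods have a symmetric difference of size two.

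## 6. Proof of Theorem 1

By Proposition 4, it suffices to consider a prime circle graph G and an equivalent graph H. By (W1), we may assume:

**(∗)** No π_u is discrete.

We shall find a cycle Ω satisfying the hypotheses of Lemma 10 for which π_Ω is discrete.

**Lemma 11.** *Some fibre Z consists of tips.*

*Proof.* Maximize λ(D) over all vertices z and all components D of G−N[z]. Every x ∉ N[D] is complete to N(D), as otherwise G−N[x] has a component properly containing D. So V∖N[D] has cut-rank at most 1. As G is prime, this set is {z}, and z is a tip. By (W2), every vertex in the fibre of z attains the same maximum. ∎

Vertices of Z have equal degree and are not twins. So for distinct z,z′ ∈ Z, some third vertex is adjacent to z but not to z′.

### 6.1. Z contains an edge

None of the arcs I_z, z ∈ Z, contains another. A neighbour y ∈ Z of z is a *left* or *right* neighbour according to which end of I_z lies in I_y. Let R be the definable relation of adjacent pairs in Z that have a common non-neighbour in G.

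**Claim 1.** *Suppose an equitable partition has a class {z}, with z ∈ Z, and a class Y of R-neighbours of z that are all right neighbours or all left neighbours. Then it is discrete.*

Take y ∈ Y. The connected graph G−N[y] contains both a neighbour and a non-neighbour of z. So it has an edge at with a ∈ N(z) and t ∉ N[z].

The arcs I_{y′}∩L_z, for y′ ∈ Y, are segments starting at the same end of L_z. A chord in the class of t crosses y′ exactly when it has an end in that segment. By (Nest), the class of t is anticomplete to Y, so its chords lie beyond all far ends of Y.

Each chord in the class A of a crosses one of these chords. Hence its far end also lies beyond those of Y. Lemma 7, applied to A, Y and t, proves the claim.

**Claim 2.** *R is nonempty.*

Otherwise, the non-neighbours in Z of any vertex are pairwise non-adjacent. So G[Z] is complete multipartite, with at least two parts, all of the same size. A chord crosses at most two pairwise non-adjacent tips, so this size is 1 or 2.

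If it is 1, take z ∈ Z and t as in Corollary 8. Then z is the only non-neighbour of t in Z, so π_t is discrete.

If {z,z′} is a part, take b ∈ N(z)∖N(z′). Then z′ is the only non-neighbour of b in Z. So {z′} and {z} are b-definable, and π_b is discrete by Corollary 9(a). Both cases contradict (∗).

**The structure of Z.** Since Z is a fibre, every z ∈ Z has R-neighbours. By Claim 1 and (∗), every nonempty z-definable set of R-neighbours contains both left and right neighbours.

Number Z cyclically as z₀,…,z_{m−1} by the left ends of the arcs. If y is a right R-neighbour of z_i, then the arc of z_{i+1} lies in the union of the arcs of z_i and y. So z_{i+1} is a right R-neighbour of z_i.

The graph G[Z] is not complete. To see this, let the right end of I_{z₀} lie between the left ends of z_i and z_{i+1}. Then z₀ is neither of these vertices. If z₀ crossed z_{i+1}, the three arcs would cover the circle. A common non-neighbour of z_i and z_{i+1} would then have both ends in I_{z₀}, which is impossible.

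No two vertices of G[Z] have the same closed neighbourhood. Indeed, a class of such twins would have a common non-neighbour x ∈ Z, so their arcs would avoid I_x. The twins of the leftmost member would all be right R-neighbours, which we have excluded.

If no right end lay between the left ends of z_i and z_{i+1}, their closed neighbourhoods in Z would be cyclic intervals with the same first element and the same size. So left and right ends alternate. Consequently G[Z] = C_m^k with k ≥ 1 and m ≥ 2k+2.

Each end of a chord w ∉ Z lies in k or k+1 consecutive arcs. The two sets of arcs are disjoint, and together they correspond to N(w)∩Z.

**If m ≥ 2k+3,** let Ω be the cycle on Z, which is definable by (C). For w ∉ Z, the set N(w)∩Z is an anchor. For w ∈ Z, use {w}.

**If m = 2k+2,** every vertex has at most two non-neighbours in Z. Hence R consists exactly of the consecutive pairs. Let W_i be the set of common non-neighbours of z_i and z_{i+1}. These sets are the classes of a definable partial equivalence relation. Adjoin them, and let Ω be the cycle z₀,W₀,z₁,W₁,…, of length at least 8.

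If w has non-neighbours in Z, they form an anchor. Suppose instead that w is complete to Z. Let E_j be the region covered by exactly the arcs of z_{j+1},…,z_{j+k+1}, and let O_j be the region between E_j and E_{j+1}. Then w joins some E_j to E_{j+k+1}, while the chords of W_i join O_i to O_{i+k}. So only W_j and W_{j+k+1} contain non-neighbours of w. These two elements form a w-definable anchor.

In both cases, all members of Z are singletons of π_Ω. By Claim 1, π_Ω is discrete, and Lemma 10 gives G ≅ H.

### 6.2. Z is independent

Now the arcs I_z are disjoint, so each chord crosses at most two members of Z. Call a chord a *symmetric* if it crosses distinct x,y ∈ Z with c(a,x) = c(a,y). If a crosses z ∈ Z and is not symmetric, then {z} is a-definable.

A fibre K of symmetric chords defines a regular simple graph M_K on Z, in which x and y are joined when a chord of K crosses both.

**Claim 3.** *Some M_K has degree at least 2.*

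Suppose not. Take z ∈ Z and t as in Corollary 8. Then t is not adjacent to some a ∈ N(z) whose far end is first or last. If a were not symmetric, Lemma 7 with A = N(z)∖{a} and A′ = {a} would make π_a discrete.

So a is symmetric and crosses another z′ ∈ Z. As its graph M_K has degree 1, the set {z′} is z-definable. Take b ∈ N(z)∖N(z′). If b is not symmetric, then π_b is discrete by Corollary 9(a). If b is symmetric, its other neighbour in Z is also z-definable, and π_z is discrete by Corollary 9(b). Both contradict (∗), proving the claim.

Fix such a graph M = M_K, and adjoin its edges as classes of chords of K. All incident pairs of an edge and a vertex of M have the same colour. We regard the members of Z as *points* on the circle. Two edges *cross* if they have no common end and their chords cross.

Let M* be the definable graph on the points and edges in which adjacency means incidence or crossing. For an edge f, each component of M*−N[f] lies on one side of f.

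**Claim 4.** *All edges sharing an end with f lie on the same side of f.*

Let f = xy. Among the components of M*−N[f] containing an edge at y, choose D with λ(D) largest. By (W2), this maximum is the same for all incident pairs (f,y).

Suppose an edge f′ at x lies on the side opposite to D. Then D∪{y,f} is connected in M*−N[f′] and contains an edge at x. This gives a larger value for (f′,x), a contradiction.

So all other edges at x lie on the side of D. By symmetry, all other edges at y lie on one side, and one of them is in D. This proves the claim.

Call this side of f *outer* and the other side *inner*. The middle one of three edges at a point would violate Claim 4, so M has degree 2. Reading clockwise, one inner arc starts and one ends at each point. These two arcs do not cover the circle.

**Claim 5.** *Within a component M₁ of M\*, no edge lies on the inner side of another.*

Given f, choose a component D of M₁−N[f] with λ(D) largest. This maximum does not depend on f. As in Lemma 11, every edge outside N[D] is adjacent to all of N(D). Also, N(D) is a nonempty subset of N(f).

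Suppose N(D) contains a point x. Then x is an end of f, and D lies on the outer side. An edge on the inner side would be outside N[D] and not incident with x. So there is no such edge.

Suppose instead that N(D) contains only edges, and take g ∈ N(D). Let f′ ∉ N[D] be an edge, and let f″ share an end v with it. Then v ∉ N[D], so f″ ∉ D. Also f″ ∉ N(D), because f″ does not cross f′. Starting from f, we conclude that g crosses every edge of the cycle v₀,v₁,… of M containing f.

Orient this cycle along its inner arcs. All of v₀,v₂,v₄,… lie on one side of g. Since v_i,v_{i+1},v_{i+2} are distinct and in clockwise order, v_{i+2} strictly precedes v_i on that side for every even i. This is impossible on a finite cycle. The claim follows.

**The cycle.** Number the points of M₁ clockwise as z₀,…,z_{m−1}. By Claim 5, the inner arc from z_{i+1} spans at least as many steps as the one from z_i. So the edges are e_i = z_i z_{i+k} for a constant k, and 2k < m. Since all edges lie in one fibre, m and k are the same in all components.

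For k ≥ 2, the crossing graph on these edges is C_m^{k−1}. By (C), the relation of being consecutive edges is definable. Define a cycle Ω₁ as follows.

- If k is odd, use both points and edges, placing z_i between e_{i−(k+1)/2} and e_{i−(k−1)/2}. For k = 1 this is the incidence cycle.
- If k is even, use the cycle z₀,…,z_{m−1}, and identify z_i with e_{i−k/2}.

Both constructions are definable, because they match z_i with the middle of the shorter path between its edges e_{i−k} and e_i. The cycle Ω₁ has length at least 5.

**Locating chords.** The *spaces* are the m arcs between consecutive arcs I_{z_i}. The *mark* of the space between z_i and z_{i+1} is a subset of Ω₁. It consists of the element between them if k is odd, and it is {z_i,z_{i+1}} if k is even.

Call a chord *hidden* if both its ends lie in one space. For a chord w that is not a point of M₁, its *profile* records the points of M₁ that it crosses, and which edges not incident with those points it crosses.

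For a space s, the edges whose inner arc contains s form a cyclic interval A_s of length k. Distinct spaces give distinct intervals. In particular, a chord is hidden exactly when its profile is empty.

A nonempty profile is compatible with an end in at most two spaces:

- If w crosses two points, it has no end in a space.
- If w crosses one point, the profile determines A_s except on two edges. As |A_s| = k, there are at most two possibilities.
- If w crosses no point, the profile is A_s △ A_{s′}. This determines {s,s′}. Indeed, let δ be the cyclic distance between the spaces. For δ ≥ k, the set consists of two runs of length k or one of length 2k. For δ < k, it consists of two runs of length δ, separated by gaps of the unequal lengths k−δ and m−k−δ.

For w with a nonempty profile, let J(w) be the union of the marks of the compatible spaces. By (P), for a ∈ Ω₁ the colour c(w,a) determines the profile up to the reflection fixing a. So c(w,a) determines whether a ∈ J(w).

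Let T be a nonempty set of hidden chords in one space s. Define Θ(T) as the intersection of J(w) over all non-hidden w reachable from T by a path whose other vertices are hidden. Such chords w exist, since G is connected, and they all have an end in s.

Thus Θ(T) contains one mark and is contained in a union of two marks. For odd k it has one or two elements. For even k it has at most four elements, two of them consecutive, and m ≥ 5. In both cases **Θ(T) is an anchor**.

**Claim 6.** *M\* is connected.*

Otherwise its components form a non-crossing partition of Z. Choose M₁ so that the set T of all other points lies in one space of M₁.

For a ∈ Ω₁, the component M₁, the set of hidden chords, the set T and the set {w : a ∈ J(w)} are a-definable, uniformly in a. So whether a ∈ Θ(T) depends only on the fibre of a. Hence the rotation z_i ↦ z_{i+1}, of order m ≥ 3, preserves Θ(T). This contradicts the fact that Θ(T) is an anchor, and proves the claim.

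Thus Ω = Ω₁ is a definable cycle. Every vertex w has a w-definable anchor:

- if w ∈ Z, use {w};
- if w has neighbours in Z, use N(w)∩Z;
- if w joins two different spaces, use the set A_s △ A_{s′} of edges it crosses;
- if w is hidden, use Θ({w}).

All points are singletons of π_Ω. Corollary 9(b), applied to z₀, z_k and z_{−k}, shows that π_Ω is discrete. Lemma 10 gives G ≅ H, which completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

FP+C can select the lexicographically least member of a definable family of ordered graphs, and can form sorted disjoint unions [14]. It can also run colour refinement and linearly order the resulting classes [11]. In particular, it suffices to canonize connected circle graphs.

We maintain a partition of V into parts of cut-rank at most 1. For each part we store a copy, on the number sort, of its induced graph with the frontier marked. Initially all parts are singletons. The quotient G′ is a connected circle graph.

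While G′ has more than one vertex, we merge groups of parts by the first applicable rule. Each rule also supplies orderings of the groups.

1. If G′ has twins, merge each twin class. Sort its parts by their stored copies. Ties do not affect the resulting copy.
2. If G′ has pendant vertices, merge each with its neighbour, putting the pendant vertex first.
3. If G′ has a split set, merge each minimum split set A.
4. Otherwise G′ is prime. Merge all its vertices.

In rule 4, Corollary 8 shows that individualizing some pair of vertices makes colour refinement discrete. Trying all pairs gives a nonempty FP+C-definable family of linear orders.

In rule 3, the minimum split sets are disjoint by Lemma 3. By its proof, they are the smallest sets consisting of a vertex x and everything reachable from some vertex y in D_x. So they are FP+C-definable.

Add to G′[A] one vertex adjacent to exactly its frontier. The result is isomorphic to a connected induced subgraph of G′. A split set of it avoiding the new vertex would be a smaller split set of G′. Since |A| ≥ 3 and every connected four-vertex graph has a split set, the result is prime. Corollary 8 again gives a nonempty definable family of orders on A.

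For each ordering of a group, concatenate the stored copies and insert the edges between frontiers prescribed by G′. Retain the frontier marks of exactly those parts that have a neighbour outside the group. Store the lexicographically least result.

There are at most |V| rounds, so the procedure is an inflationary fixed point with a round counter. It ends with an ordered copy of G. By the Immerman–Vardi theorem, fixed-point logic defines every polynomial-time property of ordered graphs. Hence FP+C captures polynomial time on circle graphs. ∎
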